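\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\R{\mathbb{R}}
\def\Sph{\mathbb{S}}
\def\eps{\varepsilon}
\def\d{{\,\rm d}}

\title[Hardy--Sobolev interpolation inequalities]{A direct proof of the
Hardy--Sobolev interpolation inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Hardy--Sobolev interpolation inequality of Dietze and Nam in a few
lines and with an explicit constant, using only the fundamental theorem of
calculus, the triangle inequality and the Cauchy--Schwarz inequality. We also
give a short proof of its extension to Lorentz norms, which yields the optimal
range of exponents for all $1<p<d$.
\end{abstract}

\maketitle

\section{Introduction}

Let $1<p<d$, $a=(d-p)/p$ and $p^*=d/a$. On $\dot W^{1,p}(\R^d)$, the completion
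of $C_c^\infty(\R^d)$ in the norm $\|\nabla u\|_p$, Hardy's inequality reads
\begin{equation}\label{eq:Hardy}
h[u]:=\int_{\R^d}|\nabla u|^p\d x-a^p\int_{\R^d}\frac{|u(x)|^p}{|x|^p}\d x\ge 0 .
\end{equation}
The singularity may be placed at any point, which leads to the translation
invariant quantities
\[
A=\int_{\R^d}|\nabla u|^p\d x,\qquad
B=\sup_{y\in\R^d}\int_{\R^d}\frac{|u(x)|^p}{|x-y|^p}\d x,\qquad
D=A-a^pB .
\]
We write $A[u]$, $B[u]$, $D[u]$ when the function needs to be specified. Note that
\begin{equation}\label{eq:inf}
D[u]=\inf_{y\in\R^d}h[u(\cdot+y)]\ge 0 .
\end{equation}

For $p=2$, Brezis and V\'azquez \cite{BV} showed that on bounded domains $h[u]$
controls every subcritical $L^q$-norm. It does not control the critical one.
Dietze and Nam \cite[Theorem 1]{DN} discovered that in three dimensions the
critical norm is recovered by interpolating between $D$ and $B$. The purpose of
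this note is to give an elementary proof of their theorem, in the following
explicit form.

\begin{theorem}[Hardy--Sobolev interpolation inequality]\label{thm:1}
Let $p=2$. If $d=3$, then
\begin{equation}\label{eq:main}
D^{1/3}B^{2/3}\ge \Big(\frac{\pi}{4}\Big)^{2/3}\|u\|_{6}^2,
\qquad \forall u\in\dot H^1(\R^3).
\end{equation}
Conversely, let $d\ge3$ and $\theta\in\R$. If
$D^\theta B^{1-\theta}\ge C\|u\|_{2^*}^2$ for some $C>0$ and all nonzero
$u\in\dot H^1(\R^d)$, then $d=3$ and $\theta=1/3$.
\end{theorem}

\begin{remark}
The proof in \cite{DN} distinguishes two cases according to the size of $B/A$.
One case rests on the Sobolev--Morrey inequality of Palatucci and Pisante
\cite{PP} (see \cite{VS} for another proof, by maximal functions). The other
uses the P\'olya--Szeg\H{o} and Hardy--Littlewood rearrangement inequalities,
and then a one-dimensional Gagliardo--Nirenberg inequality. The higher order
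extension in \cite{DDLL} keeps this structure; for weighted versions see
\cite{ZZ}. Our proof of \eqref{eq:main} has no cases and uses none of these
results, nor even Sobolev's inequality. We do not claim that the constant is sharp.
\end{remark}

\begin{remark}
The starting point is the classical bound
\begin{equation}\label{eq:ray}
|w(x)|\le\frac1{|\Sph^{d-1}|}\int_{\R^d}\frac{|\nabla w(y)|}{|x-y|^{d-1}}\d y
\end{equation}
for compactly supported Lipschitz functions $w$. It follows by integrating
$\nabla w$ along a ray from $x$ and averaging over the direction. For $d=3$ its
kernel is the inverse square potential. The choice $w=|u|^4$, familiar from
proofs of Sobolev's inequality, then gives $\|u\|_6^6\le CAB^2$; we regard this
as folklore. Our observation is that the choice $w=|x|^2|u|^4$ replaces $A$ by
$h[u]$, and that the only cost is a second inverse square potential, centered at
the origin. For other uses of these ingredients, see Psaradakis \cite{Ps}, who
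combines \eqref{eq:ray} with the ground state substitution when $p>d$, and Frank
and Loss \cite{FL}, who adapt the argument with $|u|^4$ to Hardy inequalities
on domains.
\end{remark}

Dietze and Nam also proved a version with Lorentz norms. With
$\mu(t)=|\{|u|>t\}|$, these are defined by
\[
\|u\|_{p^*,r}^r=p^*\int_0^\infty\big(t\mu(t)^{1/p^*}\big)^r\frac{\d t}{t}
\quad(r<\infty),\qquad
\|u\|_{p^*,\infty}=\sup_{t>0}t\mu(t)^{1/p^*},
\]
so that $\|u\|_{p^*,p^*}=\|u\|_{p^*}$. Starting again from \eqref{eq:ray}, we
obtain their result in a stronger form.

\begin{theorem}[Lorentz norms]\label{thm:2}
Let $1<p<d$, $r\in[p,\infty]$ and $\theta\in\R$. The inequality
\begin{equation}\label{eq:Lorentz}
D^\theta B^{1-\theta}\ge C\|u\|_{p^*,r}^p
\end{equation}
holds for some $C>0$ and all nonzero $u\in\dot W^{1,p}(\R^d)$ if and only if
\begin{equation}\label{eq:range}
\theta_-:=\frac{p}{\min(r,p^*)}\le\theta\le\frac12\Big(1-\frac pr\Big)=:\theta_+ .
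\end{equation}
\end{theorem}

\begin{remark}
In \cite[Theorem 2]{DN}, \eqref{eq:Lorentz} is proved for $p\ge2$ and
$\theta_-\le\theta\le\frac1p(1-\frac pr)$. The lower bound on $\theta$ is shown
there to be necessary, and so is the upper bound when $p=2$. Theorem \ref{thm:2}
contains these statements, enlarges the range when $p>2$, and includes $p<2$.
The radial optimizers classified in \cite[Theorem 3]{DN} are a separate matter,
which we neither use nor revisit.
\end{remark}

\begin{remark}
Our proof of Theorem \ref{thm:2} combines two estimates, \eqref{eq:large} and
\eqref{eq:small} below, and we prove both directly. The first is a form of the
inequality in \cite{PP} and of its Lorentz version in \cite{DN}. We derive it by
Maz'ya's truncation method and a pseudo-Poincar\'e inequality, following
\cite{BCLS,Le,MP}. The second is a stability estimate for \eqref{eq:Hardy} of the
kind introduced by Cianchi and Ferone \cite{CF}. For $p\ge2$ its exponents are
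those of \cite[Theorem 1.3]{BGS}, which is proved with Poincar\'e inequalities on
annuli. The final distinction between large and small $D/B$, and the test
functions in Section \ref{sec:necessity}, are taken from \cite{DN}.
\end{remark}

Section \ref{sec:three} contains the proof of \eqref{eq:main}. In Section
\ref{sec:general} we prove \eqref{eq:Lorentz}, and then the necessity statements
of both theorems.

\section{Three-dimensional case}\label{sec:three}

It is enough to prove \eqref{eq:main}, and later \eqref{eq:Lorentz}, for nonzero
$u\in C_c^\infty(\R^d)$. Indeed, $B^{1/p}$ is a seminorm bounded by
$a^{-1}\|\nabla u\|_p$, so the left-hand sides are continuous on
$\dot W^{1,p}(\R^d)$. The right-hand sides are lower semicontinuous by Fatou's
lemma.

\begin{proof}[Proof of \eqref{eq:main}]
Put $G=\nabla u+\frac{x}{2|x|^2}u$. Since $\operatorname{div}(x/|x|^2)=1/|x|^2$
in $\R^3$, expanding the square and integrating by parts gives the usual ground
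state representation
\[
\int_{\R^3}|G|^2=\int_{\R^3}\Big(|\nabla u|^2+\frac{x\cdot\nabla|u|^2}{2|x|^2}
+\frac{|u|^2}{4|x|^2}\Big)\d x=h[u].
\]
The function $w=|x|^2|u|^4$ satisfies
$\nabla w=4|x|^2|u|^2\operatorname{Re}(\overline u\,G)$. We insert it in
\eqref{eq:ray}, divide by $|x|^2$, and use $|y|^2\le 2|x-y|^2+2|x|^2$:
\begin{align*}
|u(x)|^4&\le\frac1\pi\int_{\R^3}\frac{|y|^2}{|x|^2|x-y|^2}\,|u(y)|^3|G(y)|\d y\\
&\le\frac2\pi\int_{\R^3}\Big(\frac1{|x|^2}+\frac1{|x-y|^2}\Big)|u(y)|^3|G(y)|\d y .
\end{align*}
Now multiply by $|u(x)|^2$ and integrate in $x$. Each of the two potentials
contributes at most $B$. Hence, by the Cauchy--Schwarz inequality,
\[
\|u\|_6^6\le\frac4\pi\,B\int_{\R^3}|u|^3|G|
\le\frac4\pi\,B\,\|u\|_6^3\,h[u]^{1/2}.
\]
Thus $\|u\|_6^6\le(4/\pi)^2B^2h[u]$. Translating $u$ changes neither $\|u\|_6$
nor $B$, so by \eqref{eq:inf} we may replace $h[u]$ by $D$. This is
\eqref{eq:main}.
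\end{proof}

\section{General case}\label{sec:general}

Below, $\lesssim$ and $\sim$ hide positive constants depending only on
$d,p,r,\theta$ and on the fixed function $\varphi$ of Section
\ref{sec:necessity}. We use two textbook facts. The first is the
Hardy--Littlewood--Sobolev inequality \cite[Theorem 4.3]{LL},
\begin{equation}\label{eq:HLS}
\big\||x|^{1-d}*g\big\|_{p^*}\lesssim\|g\|_p ,
\end{equation}
which by \eqref{eq:ray} contains Sobolev's inequality
$\|w\|_{p^*}\lesssim\|\nabla w\|_p$. The second is the inclusion
$\|u\|_{p^*,r}\lesssim\|u\|_{p^*,q}$ for $q\le r$ \cite[Proposition 1.4.10]{Gr}.

\subsection{Proof of the inequality in Theorem \ref{thm:2}}

Assume \eqref{eq:range}. Passing from $u$ to $|u|$ does not increase $D$, and it
preserves $B$ and the Lorentz norms. So let $u\ge0$ be a nonzero Lipschitz
function with compact support.

\medskip\noindent
{\bf Step 1: Level sets.} We show that
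\begin{equation}\label{eq:large}
\|u\|_{p^*,q}^p\lesssim A^{p/q}B^{1-p/q},\qquad p\le q\le p^*.
\end{equation}
For $t>0$ put
\[
u_t=\min\{(u-t)_+,t\},\qquad
A_t=\|\nabla u_t\|_p^p=\int_{\{t<u<2t\}}|\nabla u|^p,\qquad
m_t=t\mu(2t)^{1/p^*}.
\]
Since $u_t=t$ on $\{u>2t\}$, Sobolev's inequality gives $m_t^p\lesssim A_t$.

Next, let $M_\rho f(x)$ be the mean of $f$ over the ball of radius $\rho$
centered at $x$, and let $\omega_d$ be the volume of the unit ball. By Jensen's
inequality,
\[
(M_\rho u_t)^p\le M_\rho(u^p)\le\omega_d^{-1}\rho^{p-d}B .
\]
Choose $\rho$ so that the right-hand side equals $(t/2)^p$. Then
$u_t-M_\rho u_t\ge t/2$ on $\{u>2t\}$. Averaging the bound
$\|u_t-u_t(\cdot+z)\|_p\le|z|\|\nabla u_t\|_p$ over $|z|<\rho$, we find
\[
(t/2)^p\mu(2t)\le\|u_t-M_\rho u_t\|_p^p\le\rho^pA_t\sim(B/t^p)^{p^*/p-1}A_t .
\]
We have now proved $m_t^q\lesssim B^{q/p-1}A_t$ for $q=p$ and for $q=p^*$.
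Taking geometric means gives it for all $q$ in between. Integration against
$\d t/t$ yields \eqref{eq:large}, because $\int_0^\infty A_t\d t/t=A\log 2$.

\medskip\noindent
{\bf Step 2: The deficit.} Put
\[
X=-\frac{a\,x}{|x|^2}\,u,\qquad G=\nabla u-X,\qquad W=|X|+|G|,\qquad
J=\int_{\R^d}W^{p-1}|G| .
\]
We show that $J\lesssim(h[u]A)^{1/2}$ by the standard convexity argument behind
the ground state representation (compare \cite{FS}). The Hessian of $|z|^p$ is at
least $p\min(1,p-1)|z|^{p-2}$, so Taylor's formula gives, wherever $W>0$,
\begin{align*}
|X+G|^p-|X|^p-p|X|^{p-2}X\cdot G
&\gtrsim|G|^2\int_0^1(1-s)|X+sG|^{p-2}\d s\\
&\gtrsim W^{p-2}|G|^2 .
\end{align*}
For $p\le2$ the last step follows from $|X+sG|\le W$. For $p>2$ it follows by
homogeneity, as the integral is a positive continuous function of $(X,G)$ on the
compact set $\{|X|+|G|=1\}$. The linear term
\[
p|X|^{p-2}X\cdot G=-a^{p-1}\operatorname{div}\big(u^p\,x/|x|^p\big)
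\]
has integral zero, since $p<d$. Therefore
$\int_{\{W>0\}}W^{p-2}|G|^2\lesssim h[u]$. Moreover $W\le|\nabla u|+2|X|$, so
$\int W^p\le3^pA$ by \eqref{eq:Hardy}. The Cauchy--Schwarz inequality now gives
$J\lesssim(h[u]A)^{1/2}$.

\medskip\noindent
{\bf Step 3: The weak norm.} We show that
\begin{equation}\label{eq:small}
\|u\|_{p^*,\infty}^p\lesssim(DA)^{1/2}.
\end{equation}
Let $v=|x|^au$, so that $\nabla v=|x|^aG$. As $v$ is not constant,
$\lambda:=J^{1/p}$ is positive. The function $w=(v-\lambda)_+$ vanishes near the
origin and is Lipschitz with compact support. By \eqref{eq:ray},
\[
v(x)\lesssim\lambda+\int_{\{v>\lambda\}}\frac{|y|^a|G(y)|}{|x-y|^{d-1}}\d y .
\]
Where $|y|\le2|x|$, we use $|y|^a\lesssim|x|^a$. Where $|y|>2|x|$, we use
$|x-y|\ge|y|/2$ and $v(y)>\lambda$ to bound the integrand by a constant times
\[
\Big(\frac{v}{\lambda}\Big)^{p-1}|y|^{a+1-d}|G|
=\lambda^{1-p}\Big(\frac{u}{|y|}\Big)^{p-1}|G|\lesssim\lambda^{1-p}W^{p-1}|G| .
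\]
The last expression has integral $\lambda^{1-p}J=\lambda$. Dividing by $|x|^a$,
we arrive at
\[
u\lesssim\lambda|x|^{-a}+|x|^{1-d}*|G| .
\]
Here $|x|^{-a}\in L^{p^*,\infty}$, and $\|G\|_p\le\lambda$ because $|G|\le W$.
Hence \eqref{eq:HLS} and Step 2 give
$\|u\|_{p^*,\infty}^p\lesssim J\lesssim(h[u]A)^{1/2}$. Applying this to the
translates of $u$ and using \eqref{eq:inf} proves \eqref{eq:small}.

\medskip\noindent
{\bf Step 4: Conclusion.} Recall that $A=D+a^pB$. If $D\ge B$, then
$A\lesssim D$, and \eqref{eq:large} with $q=\min(r,p^*)$ gives
\[
\|u\|_{p^*,r}^p\lesssim\|u\|_{p^*,q}^p\lesssim B(D/B)^{\theta_-}\le B(D/B)^\theta .
\]
If $D<B$, then $A\lesssim B$. The definition of the Lorentz norms shows that
$\|u\|_{p^*,r}\le\|u\|_{p^*,p}^{p/r}\|u\|_{p^*,\infty}^{1-p/r}$. So
\eqref{eq:large} with $q=p$ and \eqref{eq:small} give
\[
\|u\|_{p^*,r}^p\lesssim A^{p/r}(DA)^{\theta_+}\lesssim B(D/B)^{\theta_+}
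\le B(D/B)^\theta .
\]
This proves \eqref{eq:Lorentz}. \qed

\subsection{Necessity of the range of $\theta$}\label{sec:necessity}

Suppose that \eqref{eq:Lorentz} holds.

\medskip\noindent
{\bf The bound $\theta\ge\theta_-$.} Fix a smooth $\varphi\ge0$, supported in the
unit ball, with $\sigma:=|\{\varphi>2\}|>0$. Take $b\in\{1,2\}$ and points
$x_1,\dots,x_N$ at mutual distances at least $2N+2$, and let
\[
u(x)=\sum_{j=1}^Nb^j\varphi\big(b^{j/a}(x-x_j)\big).
\]
The $j$-th summand is supported in the unit ball around $x_j$. It has the same
$A$ and $B$ as $\varphi$, and its $L^p$-norm is at most $\|\varphi\|_p$. Every
point is at distance at least $N$ from all but at most one of these balls. Hence
\[
A[u]=NA[\varphi],\qquad
B[\varphi]\le B[u]\le B[\varphi]+N^{1-p}\|\varphi\|_p^p ,
\]
and so $D^\theta B^{1-\theta}\sim N^\theta$ for large $N$.

If $b=1$, then $\mu(t)\ge N\sigma$ for $t<2$, so
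$\|u\|_{p^*,r}^p\gtrsim N^{p/p^*}$. If $b=2$, then $\mu(t)\ge2^{-jp^*}\sigma$ for
$2^j<t<2^{j+1}$ and $1\le j\le N$, so $\|u\|_{p^*,r}^p\gtrsim N^{p/r}$. Letting
$N\to\infty$ gives $\theta\ge\theta_-$. In particular $\theta>0$.

\medskip\noindent
{\bf The bound $\theta\le\theta_+$.} For $0<\eps<a/2$ let
\[
u(x)=|x|^{-a}\min\{|x|,|x|^{-1}\}^{\eps}.
\]
Then $|\nabla u|=(a-\eps)u/|x|$ inside the unit ball and
$|\nabla u|=(a+\eps)u/|x|$ outside. Each of the two regions contributes
$|\Sph^{d-1}|/(p\eps)$ to $\int u^p/|x|^p$. Since
$\int u^p/|x|^p\le B\le a^{-p}A$, we get $B\sim1/\eps$, while
\[
0\le D\le h[u]=\frac{|\Sph^{d-1}|}{p\eps}\big((a+\eps)^p+(a-\eps)^p-2a^p\big)
\lesssim\eps .
\]
For $t<1$, the set $\{u>t\}$ is a ball of radius $t^{-1/(a+\eps)}$. Thus
$t\mu(t)^{1/p^*}\sim t^{\eps/(a+\eps)}$ for these $t$, and
$\|u\|_{p^*,r}^p\gtrsim\eps^{-p/r}$. Now \eqref{eq:Lorentz} implies
$\eps^{2\theta-1}\gtrsim\eps^{-p/r}$, and letting $\eps\to0$ gives
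$\theta\le\theta_+$. This finishes the proof of Theorem \ref{thm:2}.

\medskip
For $p=2$ and $r=2^*$, the two bounds read $1-2/d\le\theta\le1/d$. Since
$d\ge3$, they force $d=3$ and $\theta=1/3$, which is the remaining assertion of
Theorem \ref{thm:1}. \qed

\begin{thebibliography}{99}

\bibitem{BCLS} D.~Bakry, T.~Coulhon, M.~Ledoux and L.~Saloff-Coste,
Sobolev inequalities in disguise,
\emph{Indiana Univ. Math. J.} 44 (1995), 1033--1074.

\bibitem{BGS} A.~Banerjee, D.~Ganguly and V.~Sahu,
Quantitative stability for fractional Hardy inequalities: rearrangement-free
techniques and Emden--Fowler analysis, arXiv:2605.15748.

\bibitem{BV} H.~Brezis and J.~L.~V\'azquez,
Blow-up solutions of some nonlinear elliptic problems,
\emph{Rev. Mat. Univ. Complut. Madrid} 10 (1997), 443--469.

\bibitem{CF} A.~Cianchi and A.~Ferone,
Hardy inequalities with non-standard remainder terms,
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 25 (2008), 889--906.

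\bibitem{DDLL} N.~A.~Dao, A.~X.~Do, N.~Lam and G.~Lu,
Sobolev interpolation inequalities with optimal Hardy--Rellich inequalities and
critical exponents, arXiv:2410.18335.

\bibitem{DN} C.~Dietze and P.~T.~Nam,
Hardy--Sobolev interpolation inequalities,
\emph{Calc. Var. Partial Differential Equations} 63 (2024), article 184;
arXiv:2312.11249.

\bibitem{FL} R.~L.~Frank and M.~Loss,
Hardy--Sobolev--Maz'ya inequalities for arbitrary domains,
\emph{J. Math. Pures Appl.} 97 (2012), 39--54.

\bibitem{FS} R.~L.~Frank and R.~Seiringer,
Non-linear ground state representations and sharp Hardy inequalities,
\emph{J. Funct. Anal.} 255 (2008), 3407--3430.

\bibitem{Gr} L.~Grafakos,
\emph{Classical Fourier Analysis}, 3rd ed., Springer, 2014.

\bibitem{Le} M.~Ledoux,
On improved Sobolev embedding theorems,
\emph{Math. Res. Lett.} 10 (2003), 659--669.

\bibitem{LL} E.~H.~Lieb and M.~Loss,
\emph{Analysis}, 2nd ed., American Mathematical Society, 2001.

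\bibitem{MP} J.~Mal\'y and L.~Pick,
An elementary proof of sharp Sobolev embeddings,
\emph{Proc. Amer. Math. Soc.} 130 (2002), 555--563.

\bibitem{PP} G.~Palatucci and A.~Pisante,
Improved Sobolev embeddings, profile decomposition, and
concentration-compactness for fractional Sobolev spaces,
\emph{Calc. Var. Partial Differential Equations} 50 (2014), 799--829.

\bibitem{Ps} G.~Psaradakis,
An optimal Hardy--Morrey inequality,
\emph{Calc. Var. Partial Differential Equations} 45 (2012), 421--441.

\bibitem{VS} J.~Van Schaftingen,
Interpolation inequalities between Sobolev and Morrey--Campanato spaces: a
common gateway to concentration-compactness and Gagliardo--Nirenberg
interpolation inequalities, \emph{Port. Math.} 71 (2014), 159--175.

\bibitem{ZZ} Y.~Zhou and W.~Zou,
The stability on the Caffarelli--Kohn--Nirenberg and Hardy-type inequalities
and beyond, arXiv:2312.15735.

\end{thebibliography}

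\end{document}
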